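# The Sharp Boundary for Change-point Discovery under FDR Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control of the false discovery rate (FDR) was brought into change-point analysis in order to find more changes than family-wise error control allows. We determine how many can be found, for every step signal in Gaussian noise. A deterministic variational problem, which weighs the entropy of the jump locations against the energy lost by blurring them, splits the change-points into visible and hidden ones. Up to a factor $1+o(1)$ in the noise level, the hidden proportion is the local minimax value of the FDR plus the false negative rate. Only change-points with energy $O(\log\log n)$, or next to a segment of bounded length, are left undecided. A single procedure attains this bound. It runs in linear time, localizes at the parametric rate, and controls the FDR in finite samples whenever the data are exchangeable within segments. The resulting thresholds depend on ratios of segment lengths, and weak change-points can be discovered collectively.

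## 1. Introduction

We observe
$$Y_i=\mu_i+\sigma\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$
with independent standard normal errors. Write $(a,b]=\{a+1,\dots,b\}$. The unknown signal $\mu$ equals $c_k$ on the segment $(\tau_k,\tau_{k+1}]$, where $0=\tau_0<\tau_1<\dots<\tau_{K+1}=n$ and $c_k\ne c_{k-1}$. Put
$$\ell_k=\tau_{k+1}-\tau_k,\qquad \Delta_k=c_k-c_{k-1},\qquad \lambda_k=\ell_{k-1}\wedge\ell_k,\qquad E_k=\Delta_k^2\lambda_k/\sigma^2 .$$
We call $E_k$ the *energy* of the change-point $\tau_k$.

Most methods with finite-sample guarantees in this model control the family-wise error rate (FWER) [11, 12, 13]. Their power is well understood. Energy of order $\log(n/\lambda_k)$ suffices to detect $\tau_k$ [18], and the sharp constant is known [13]. This is the price of scanning the whole sequence for a single bump [7, 10].

Li, Munk and Sieling [15] argued that this price is too high when there are many changes. Their method FDRSeg targets the FDR and calibrates each segment by its own length. Simulations show a large gain. However, the detection guarantees for FDRSeg and for its successor MUSCLE [16] still require energies of the order $\log(n/\min_k\lambda_k)$.

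The closest result to ours is due to Davis and Walther [8]. Their procedure controls the FDR of a family of intervals in finite samples. It finds all of $K$ change-points if their root energies exceed
$$\sqrt{2\log(n/K)}+\sqrt{2\log K}\tag{2}$$
by a lower-order term, where energy is measured by a quantity between $E_k/2$ and $E_k$. They prove optimality of the constant when, roughly, the spacings and the number of changes are subpolynomial in $n$. Wei et al. [19] obtain distribution-free FDR control for the output of an arbitrary detector by sample splitting. For unstructured sparse means, the sharp multiple testing boundary was found in [1].

These results leave the basic question open. *Given a signal, which of its change-points can be discovered with a small FDR?* We answer it for arbitrary numbers, spacings and sizes of jumps.

### 1.1. Discoveries and risk

A *procedure* $\varphi$, possibly randomized, reports $R\ge0$ disjoint intervals. An interval $(a,b]$ *covers* $\tau_k$ if $a<\tau_k<b$. It *isolates* $\tau_k$ if it covers $\tau_k$ and no other change-point. As in [8, 19], a reported interval is a *false discovery* if it covers no change-point. (In [15], point estimates are judged instead, through the midpoints between neighbouring estimates.) We set
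$$\mathrm{FDR}=\mathbf E\,\frac{\#\{\text{false discoveries}\}}{R\vee1},\qquad \mathrm{FNR}=\mathbf E\,\frac{\#\{k:\tau_k\text{ is not isolated}\}}{K\vee1},$$
and define the risk $\mathcal R(\varphi,\mu)=\mathrm{FDR}+\mathrm{FNR}$.

### 1.2. The boundary

Give each change-point an integer radius $r_k\ge0$ and a window $W_k=(\tau_k-r_k,\tau_k+r_k]$. Call $r$ *admissible* if $|r_{k+1}-r_k|\le\ell_k$ for $0\le k\le K$, where $r_0=r_{K+1}=0$. The energy lost by blurring the windows is
$$B(r)=\min\{\|\mu-\nu\|^2:\ \nu\in\mathbb R^n\text{ is constant on every }W_k\}.$$
For a noise level $s>0$, maximize
$$F_s(r)=2s^2\sum_{k=1}^K\log(1+r_k\wedge\ell_{k-1})-B(r)\tag{3}$$
over admissible $r$, breaking ties by any fixed rule. The sum can be read as the entropy of the locations when each $\tau_k$ is known only to within $r_k$. We say that $\tau_k$ is *hidden at level $s$* if the maximizer has $r_k\ge\lambda_k$, and *visible* otherwise. Let $h_s(\mu)$ be the hidden proportion.

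Our main result, Corollary 3.3, says that $h_\sigma(\mu)$ is the smallest risk attainable near $\mu$, up to a factor $1+o(1)$ in $\sigma$. The lower bound holds even for a statistician who is told $K$, all the levels $c_k$, and every length $\ell_k$ up to a relative error of order $1/\log n$. The upper bound is attained by a procedure, ZoomSeg, that is told none of this.

Two consequences show how this differs from (2). Suppose that $\min_k\lambda_k\to\infty$ and that all energies are of larger order than $\log\log n$.

* Almost all change-points can be found once $E_k\ge(2+\zeta)\log(\ell_{k-1}/\ell_k)$ for all $k$ and some $\zeta>0$. The constant 2 is sharp, and neither $n$ nor $K$ appears.
* A burst of short segments can be resolved into its individual change-points once its *total* energy exceeds the threshold for a single bump.

### 1.3. Plan of the paper

Section 2 defines ZoomSeg and states its FDR control. Section 3 gives the matching risk bounds, and Section 4 treats computation. Section 5 evaluates the boundary in examples and compares it with FWER control. Section 6 concludes. The proofs are in the appendix.

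## 2. Method and FDR control

Let $J=\lfloor\log_2n\rfloor+1$. Draw $U$ uniformly from $\{0,\dots,2^J-1\}$, independently of the data. The *grid intervals* are $(U+it,U+(i+1)t]$ with $i\in\mathbb Z$ and $t\in\{1,2,4,\dots,2^{J-1}\}$. Let $\mathcal D$ be the family of those contained in $(0,n]$.

Members of $\mathcal D$ of length at least 2 are *nodes*. A *tree* is a set $T$ of nodes, possibly empty, such that every node containing a member of $T$ belongs to $T$. Its minimal members are its *leaves*. For a node $v$ define the Haar vector and coefficient
$$\psi_v=|v|^{-1/2}\big(\mathbf 1_{\text{right half of }v}-\mathbf 1_{\text{left half of }v}\big),\qquad Z_v=\langle Y,\psi_v\rangle/\sigma .$$
ZoomSeg at level $\alpha\in(0,1)$, denoted by $\hat\varphi_\alpha$, has four steps.

1. **Search.** With $\kappa=10\log J$, let $\hat T$ be the smallest tree that maximizes
$$\sum_{v\in T}\big[(Z_v^2-\kappa)_+-\log4\big].\tag{4}$$
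It exists because the maximizers are closed under intersection. Let $M$ be its number of leaves. If $M=0$, report nothing.

2. **Zoom.** For each leaf $w$ form a path $P_w$. Start at the largest node that contains $w$ and no other leaf, and descend to $w$. From there, move repeatedly to the half with the larger $|Z|$. Stop at a tie or at length 2.

3. **Test.** The *run* of $w$ is the longest stretch of consecutive nodes of $P_w$ that includes $w$ and on which $Z$ has the same strict sign. If the run has $j$ nodes, put $p_w=q(j)$, where $q(j)=j2^{1-j}$.

4. **Report.** Let $R$ be the largest $j\ge0$ such that at least $j$ leaves have $p_w\le\alpha j/M$. If $R\ge1$, let $b(R)$ be the smallest $j\ge1$ with $q(j)\le\alpha R/M$. For each of the $R$ leaves with $p_w\le\alpha R/M$, report the $b(R)$-th shortest node of its run.

The paths of different leaves lie in disjoint intervals, so the reported intervals are disjoint.

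**Theorem 2.1.** *Suppose that the law of $Y$ is invariant under permutations within each segment $(\tau_k,\tau_{k+1}]$. Then ZoomSeg has $\mathrm{FDR}\le\alpha$, for every $n$, every configuration of change-points and every value $\sigma>0$ used in its definition.*

*Proof.* See Appendix A.1. ∎

No moment, symmetry or spacing condition is needed.

**Remark 2.2** (Origin of the ingredients). Step 1 is a variant of dyadic tree pruning [9]. The charge $\log4$ per node is the squared threshold for detecting a trail in a binary tree [3]. Selecting with magnitudes and testing with signs is the principle behind knockoffs [4]. Step 4 is the Benjamini–Hochberg rule [5], with the intervals adjusted to the number selected in the spirit of [6].

## 3. Risk bounds for ZoomSeg

From now on we assume model (1) with known $\sigma$. Let $\mathcal U(\mu)$ be the set of signals $x\in\mathbb R^n$ that have the same successive levels $c_0,\dots,c_K$ as $\mu$ and satisfy
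$$|\ell_k(x)-\ell_k(\mu)|\le\ell_k(\mu)/J\qquad\text{for all }k.$$
Call $\tau_k$ *$C$-faint* if $\lambda_k<C$ or $E_k<C\log\log n$. Let $f_C(\mu)$ be the proportion of such change-points. If $K=0$, put $h_s=f_C=0$.

**Theorem 3.1.** *For $\alpha,\eta,\delta\in(0,1)$ there is a constant $C_0$ with the following property. Let $n\ge C_0$ and $\mu\in\mathbb R^n$, and let the data have mean $x\in\mathcal U(\mu)$. Consider the indices $k$ for which $\tau_k(\mu)$ is visible at level $(1+\eta)\sigma$ and is not $C_0$-faint. For all these $k$, apart from an expected number of at most $(\alpha+\delta)K$, ZoomSeg isolates $\tau_k(x)$ by an interval of length at most*
$$C_0\,(1\vee\sigma^2/\Delta_k^2).$$

*Proof.* See Appendix A.3. ∎

The length has the optimal order [18], with no logarithmic factor. Hidden and faint change-points may be present in any number.

The lower bound also holds for random signals. Fix a sequence of levels $c_0,c_1,\dots$. A law $\pi$ on signals with these successive levels, in which $K$ may vary, is *diffuse* if
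$$\pi(x)\le n\prod_{k=0}^{K(x)}\frac{J^2}{\ell_k(x)}\qquad\text{for all }x.\tag{5}$$
Mixtures of such laws over level sequences are also called diffuse.

For example, every time-homogeneous Markov chain on a countable set of levels has a diffuse law. Indeed, given the successive levels, its holding times are independent and geometric, and $p(1-p)^{\ell-1}\le1/\ell$.

**Theorem 3.2.** *For $\eta,\delta\in(0,1)$ there is a constant $C_0$ such that, for $n\ge C_0$, every procedure $\varphi$ satisfies the following.*

*(i) For every $\mu\in\mathbb R^n$,*
$$\max_{x\in\mathcal U(\mu)}\mathcal R(\varphi,x)\ge h_{(1-\eta)\sigma}(\mu)-f_{C_0}(\mu)-\delta .$$

*(ii) For every random signal $X$ with a diffuse law,*
$$\mathbf E\,\mathcal R(\varphi,X)\ge\mathbf E\big[h_{(1-\eta)\sigma}(X)-f_{C_0}(X)\big]-\delta .$$

*Proof.* See Appendix A.4. ∎

The procedure $\varphi$ may depend on $\mu$ in (i) and on the law of $X$ in (ii). Combining the three theorems gives the main result.

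**Corollary 3.3** (Sharp boundary). *For $\alpha,\eta,\delta\in(0,1)$ there is a constant $C_0$ such that, for all $n\ge C_0$ and all $\mu\in\mathbb R^n$,*
$$\begin{aligned}h_{(1-\eta)\sigma}(\mu)-f_{C_0}(\mu)-\delta&\le\inf_\varphi\max_{x\in\mathcal U(\mu)}\mathcal R(\varphi,x)\le\max_{x\in\mathcal U(\mu)}\mathcal R(\hat\varphi_\alpha,x)\\&\le h_{(1+\eta)\sigma}(\mu)+f_{C_0}(\mu)+2\alpha+\delta .\end{aligned}$$
*For every diffuse law, the Bayes risk and the average risk of ZoomSeg obey the same bounds, with $h$ and $f$ averaged over that law.*

Consider a sequence of signals with $f_C\to0$ for every $C$, and with $h_s\to h(s)$ for a function $h$ that is continuous at $\sigma$. Then the local minimax risk converges to $h(\sigma)$. ZoomSeg attains this limit if $\alpha\to0$ slowly enough.

**Remark 3.4** (Related ideas). Variational formulas for the recoverable part of a planted subgraph were obtained in [14], following [17]. From that work and from [2] we borrow the device of comparing the signal with a draw from the posterior. Segment lengths enter (3) somewhat as they enter the penalties of [18, 20].

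## 4. Implementation

There are fewer than $n$ nodes, and all $Z_v$ follow from the cumulative sums of $Y$. Let $v'$ and $v''$ be the halves of $v$. Compute, from short nodes to long ones,
$$Q(v)=(Z_v^2-\kappa)_+-\log4+Q(v')_++Q(v'')_+,$$
with $Q=0$ on singletons. Then $\hat T$ consists of those $v$ for which $Q(u)>0$ at every node $u\supseteq v$.

The paths have fewer than $n$ nodes in total. The $p_w$ take at most $J$ values, so Step 4 can be done by counting. Hence ZoomSeg needs $O(n)$ time and memory in the worst case.

## 5. Examples and applications

In Propositions 5.1 and 5.2 we consider sequences of signals with $K\ge1$ and
$$\min_k\lambda_k\to\infty,\qquad \min_kE_k/\log\log n\to\infty.\tag{6}$$
Call such a sequence *discoverable* if $h_{(1+\eta)\sigma}\to0$ for some $\eta>0$. ZoomSeg then has $\mathrm{FDR}\le\alpha$ and $\mathrm{FNR}\le\alpha+o(1)$. Call it *undiscoverable* if $h_{(1-\eta)\sigma}\to1$ for some $\eta\in(0,1)$. The local minimax risk then tends to 1, which is the risk of reporting nothing. Throughout, $\zeta>0$ is fixed. The proofs are in Appendix A.5.

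### 5.1. Neighbouring segments

**Proposition 5.1.** *If $E_k\ge(2+\zeta)\log(\ell_{k-1}/\ell_k)$ for all $k$, the sequence is discoverable.*

Thus (6) alone suffices when adjacent segments have comparable lengths. For $\sqrt n$ equally spaced change-points, the conditions in [8, 13, 15, 16, 18] require energies of order $\log n$. They do so even if one drops the terms that pay for finding all change-points simultaneously. The proposition supports the idea behind FDRSeg that the relevant length is that of the surrounding segment.

### 5.2. Bursts

Ion channels, one of the applications in [15], often open in bursts. Let $\ell\le L$. Suppose that $\mu$ vanishes on *quiet* segments with lengths in $[L,2L]$, which include the first and the last segment. Between successive quiet segments lies a *burst* of $m\ge1$ segments, with lengths in $[\ell,2\ell]$ and arbitrary levels. The energy of a burst is the sum of $\mu_i^2/\sigma^2$ over it. All parameters may depend on $n$.

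**Proposition 5.2.** *If every burst has energy at least $(2+\zeta)\log(L/\ell)$, the sequence is discoverable. If every burst has energy at most $(2-\zeta)\log(L/\ell)$, it is undiscoverable.*

The case $m=1$ shows that the constant in Proposition 5.1 is sharp. For large $m$, change-points are isolated one by one although their own energies may be only of order $\log(L/\ell)/m$.

### 5.3. Comparison with FWER control

These gains are not available under FWER control, even to a procedure tailored to the signal.

**Proposition 5.3.** *Let $K\to\infty$ and $\max_kE_k\le(\frac12-\zeta)\log K$. Suppose that a procedure makes a false discovery with probability at most $\alpha$ under every signal. Then its FNR at $\mu$ is at least $1-\alpha-o(1)$.*

Take equally spaced changes with $\log\log n\ll E_k\le(\frac12-\zeta)\log K$. FDR control then permits finding a proportion $1-\alpha$ of them, and FWER control at most a proportion $\alpha$, asymptotically.

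## 6. Conclusion and discussion

Problem (3) determines, signal by signal and with the sharp constant, what proportion of the change-points can be discovered. One linear-time procedure with finite-sample FDR control attains this proportion.

The theory has three limitations. First, it does not decide the fate of faint change-points. Some restriction of this kind is needed for adaptation, since even a single change-point at an unknown location cannot be detected uniformly below energy of order $\log\log n$ [18]. Second, optimality is proved for Gaussian noise only. Third, the constant $C_0$ from our proofs is large, and we make no claim about power at moderate sample sizes.

## Appendix A. Technical proofs

A node is *null* if it covers no change-point. Note that $(a,b]$ *contains the point* $\tau_k$ if $a<\tau_k\le b$, which is weaker than covering it.

### A.1. Proof of Theorem 2.1

Condition on $U$. For each null node, consider the permutation that exchanges its two halves by translation. The group generated by these permutations preserves the law of $Y$. It maps nodes to nodes, and it preserves inclusion and nullity.

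An element $g$ is determined by recording, for every null node $v$, whether it sends the left half of $v$ to the left or the right half of $g(v)$. All patterns occur. Hence, for uniformly random $g$,
$$Z_{g(v)}(gY)=\omega_vZ_v(Y),$$
where the $\omega_v$ are independent fair signs on null nodes and equal 1 elsewhere.

Steps 1 and 2 use only the magnitudes $|Z_v|$ and inclusion. So the leaves and paths for $gY$ are the images under $g$ of those for $Y$. It therefore suffices to fix $Y$, its leaves and its paths, and to bound the FDR over the random signs $\omega$.

Let $R_w\ge1$ be the value of $R$ when $p_w$ is replaced by 0. It is independent of the signs on $P_w$, and $R=R_w$ whenever $w$ yields a report. Put $b=b(R_w)$.

The null nodes of $P_w$ form a final stretch of the path. If there are none, $w$ cannot yield a false discovery. Otherwise let $w^\circ$ be the first null node at or below $w$. If $w$ yields a false discovery, its run contains at least $b$ null nodes. Then some $b$ consecutive null nodes that include $w^\circ$ have the same strict sign. Given $R_w$, this has probability at most $b2^{1-b}\le\alpha R_w/M$. Therefore
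$$\mathrm{FDR}=\sum_w\mathbf E\,\frac{\mathbf 1\{w\text{ yields a false discovery}\}}{R_w}\le\sum_w\frac\alpha M=\alpha.\qquad∎$$

### A.2. Trees and radii

From now on $\sigma=1$ and $n$ is large, so that $\log J\asymp\log\log n$. The letter $C$ denotes constants that may change from line to line and do not depend on $n$ or the signal.

The *cells* of a tree $T$ are the maximal members of $\mathcal D\setminus T$. They partition $(0,n]$. Since $\mathcal D$ has at most two maximal members of each length, there are at most $|T|+2J$ cells. Let $\Pi_T$ denote averaging over the cells.

Fix a signal $x$ with $K\ge1$, and write $\theta_v=\theta_v(x)=\langle x,\psi_v\rangle$. The $\psi_v$ are orthonormal and $\|x-\Pi_Tx\|^2=\sum_{v\notin T}\theta_v^2$. We use the following notation.

* $N(x)$ is the tree of all nodes that contain one of the points $\tau_1,\dots,\tau_K$. It has at most $KJ$ members, and $\theta_v=0$ outside it.
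* $d_k$ is the number of nodes that contain $\tau_k$ but not $\tau_{k-1}$. Thus $|N(x)|=\sum_kd_k$.
* $w_k(t)$ is the grid interval of length $t$ that contains $\tau_k$, and $m_k(t)$ is the distance from $\tau_k$ to its nearer endpoint. We put $G_k=\max_t t/(1+m_k(t))\ge1$.
* If $\lambda_k\ge8$, then $t_k$ is the power of two in $(\lambda_k/8,\lambda_k/4]$, and $v_k=w_k(t_k)$. This node contains no point $\tau_j$ with $j\ne k$.
* The index $k$ is *$A$-strong* if $\lambda_k\ge8$ and $|\theta_{v_k}|>A$.

For $2\le t\le\lambda_k$, direct calculation gives
$$\theta_{w_k(t)}=\Delta_km_k(t)/\sqrt t.\tag{7}$$

Let $T_s=T_s(x)$ be the smallest tree that maximizes $\Phi_s(T)=\sum_{v\in T}(\theta_v^2-s^2\log4)$. It has no null nodes. Comparing it with $T_s\cup S$ and $T_s\cap S$ shows that, for every tree $S$,
$$\sum_{S\setminus T_s}\theta_v^2\le s^2|S\setminus T_s|\log4,\qquad\sum_{T_s\setminus S}\theta_v^2\ge s^2|T_s\setminus S|\log4.\tag{8}$$

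**Lemma A.1** (The random grid).

*(a) $\mathbb P\{m_k(t)=0\}=1/t$ and $\mathbb P\{1\le m_k(t)\le y\}\le2y/t$.*

*(b) $\mathbb P\{k\text{ is not }A\text{-strong}\}\le8/\lambda_k+6A/\sqrt{E_k}$.*

*(c) $\mathbf E\sum_k\log G_k\le CK\log J$ and $\mathbb P\{\prod_kG_k>J^{4K}\}\le2/J$.*

*(d) $2^{d_k}\le G_k\big(1+\ell_{k-1}\wedge(n-\tau_k)\big)$.*

*Proof.* The position of $\tau_k$ in $w_k(t)$ is uniform. This gives (a), and (b) follows from (7). It also gives $\mathbf E[t/(1+m_k(t))]\le2(1+\log t)\le2J$, so $\mathbf EG_k\le2J^2$. Now (c) follows from Jensen's inequality and from Markov's inequality applied to $\sum_k\log_+(G_k/J^3)\le\sum_kG_k/J^3$. For (d), note that $w_k(2^{d_k})\subseteq(\tau_{k-1},n]$. ∎

For $\mathcal A\subseteq\mathcal D$, let $[\mathcal A]$ be the tree of all nodes that contain a member of $\mathcal A$. Let $[\mathcal A]_u$ consist of those among them that lie inside $u$.

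**Lemma A.2** (Counting).

*(a) For $u\in\mathcal D$, the sum of $2^{-|[\mathcal A]_u|}$ over all $a$-element families $\mathcal A\subseteq\mathcal D$ inside $u$ is at most $(2J^2)^a$.*

*(b) For a tree $S$ with $|S|\le KJ$, the sum of $2^{-|[\mathcal A]\setminus S|}$ over all $\mathcal A\subseteq\mathcal D\setminus S$ with $|\mathcal A|\le K$ is at most $J^{CK}$.*

*Proof.* (a) List $\mathcal A$ in depth-first order. The chain from $u$ to a member leaves the chain of the previous member at one of at most $J$ places. It then has $d\in\{1,\dots,J\}$ new intervals. These can be chosen in at most $2^d$ ways, and at least $d-1$ of them are nodes. So each member, including the first, contributes a factor of at most $2J^2$.

(b) The tree $S$ has at most $3KJ$ cells. The numbers of members of $\mathcal A$ in the cells can be chosen in at most $\binom{3KJ+K}{K}\le(4eJ)^K$ ways. Apply (a) in each cell. ∎

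The next lemma connects problem (3) with trees.

**Lemma A.3** (Comparison). *Fix $0<s_-<s<s_+$, and let $x\in\mathcal U(\mu)$. Count the indices $k$ that are $A$-strong for $x$ and satisfy one of the following:*

* *$\tau_k(\mu)$ is visible at level $s$ and $v_k\notin T_{s_-}(x)$;*
* *$\tau_k(\mu)$ is hidden at level $s$ and $v_k\in T_{s_+}(x)$.*

*The expected count is at most $CK(\log J)/A^2$.*

*Proof.* Quantities without an argument or superscript refer to $x$.

*Step 1: from $\mu$ to $x$.* Let $r^*$ be the maximizer of $F^\mu_s$, and put $r_k=\lfloor r_k^*/2\rfloor$. Since $\ell_k\ge\lceil\ell_k(\mu)/2\rceil$, the vector $r$ is admissible for $x$. Each logarithm in (3) decreases by at most $\log2$.

For admissible radii, constancy on all windows is equivalent to constancy on all sets $W_k\cap(\tau_{k-1},\tau_{k+1}]$. Indeed, if $W_k$ extends beyond $\tau_{k+1}$, then the sets for $k$ and $k+1$ overlap, and $W_{k+1}$ reaches at least as far to the right as $W_k$. The same holds on the left.

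Let $\nu$ attain $B^\mu(r^*)$, with value $\nu_k$ on the $k$-th window. Define $\nu'$ on the $k$-th segment of $x$ as follows.

* If $r_k^*+r^*_{k+1}>\ell_k(\mu)$, then $\nu$ is constant on the $k$-th segment of $\mu$. Use the same constant.
* Otherwise $r_k+r_{k+1}\le\ell_k$. Use $\nu_k$ on the first $r_k$ points, $\nu_{k+1}$ on the last $r_{k+1}$ points, and $c_k$ in between.

Then $\nu'$ is constant on the windows of $r$, and $B(r)\le(1+2/J)B^\mu(r^*)$. Also $B^\mu(r^*)\le2s^2KJ$, because $F_s^\mu(r^*)\ge F_s^\mu(0)=0$. Thus $F_s(r)\ge\max F_s^\mu-CK$. The same argument with $\mu$ and $x$ exchanged gives $\max F_s^\mu\ge\max F_s-CK$. Hence
$$F_s(r)\ge\max F_s-CK.\tag{9}$$

*Step 2: from radii to trees and back.* For a tree $T\subseteq N(x)$, let $u_k$ be the cell containing $\tau_k$. Count the nodes of $N(x)\setminus T$ according to the first point $\tau_k$ they contain. This gives
$$\Psi(T):=\Phi_s(T)-\Phi_s(N(x))=2s^2\sum_k\log(2^{d_k}\wedge|u_k|)-\|x-\Pi_Tx\|^2 .$$

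First take $T=T_s$, and let $\tilde r_k$ be the distance from $\tau_k$ to the set of cell endpoints. These radii are admissible and their windows lie in cells, so $B(\tilde r)\le\|x-\Pi_Tx\|^2$. Moreover $|u_k|\le G_k(1+\tilde r_k)$. With Lemma A.1(d) we obtain
$$\Psi(T_s)\le\max F_s+2s^2\sum_k\log G_k.\tag{10}$$

Next let $T^\circ$ be the tree of nodes in $N(x)$ that lie in no window of $r$. Each cell of $T^\circ$ on which $x$ is not constant lies in a window. So $\|x-\Pi_{T^\circ}x\|^2\le B(r)$.

If $r_k\ge1$, let $t$ be the largest power of two not exceeding $r_k\wedge\ell_{k-1}$. Then $w_k(t)$ lies in $W_k$ and excludes $\tau_{k-1}$. For the cells of $T^\circ$ this gives $2^{d_k}\wedge|u_k|\ge(1+r_k\wedge\ell_{k-1})/2$, which also holds if $r_k=0$. Therefore
$$\Psi(T^\circ)\ge F_s(r)-CK.\tag{11}$$

*Step 3: a tree that records visibility.* Consider only indices with $\lambda_k\ge8$. Form $T^+$ by adding to $T^\circ$ all nodes that contain $v_k$ for some visible $k$.

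For visible $k$ we have $r_k<\lambda_k$. A node $w\supseteq v_k$ outside $T^\circ$ lies in some $W_j$, so
$$m_k(|w|)\le r_j-|\tau_j-\tau_k|\le r_k .$$
Hence $|w|\le G_k\lambda_k<8G_kt_k$, and at most $\log_2(16G_k)$ nodes are added for $k$. For hidden $k$ we have $r_k\ge\lfloor\lambda_k(\mu)/2\rfloor\ge t_k$. Then $v_k\subseteq W_k$ and $v_k\notin T^+$.

Thus $v_k\in T^+$ exactly when $k$ is visible. By (9)–(11) and Lemma A.1(c), the gap $\Gamma=\max\Phi_s-\Phi_s(T^+)$ satisfies $\mathbf E\Gamma\le CK\log J$.

*Step 4: changing the noise level.* Comparing $T^+$ with $T^+\cap T_{s_-}$ and with $T^+\cup T_{s_+}$ gives
$$\sum_{T^+\setminus T_{s_-}}(\theta_v^2-s^2\log4)\ge-\Gamma,\qquad\sum_{T_{s_+}\setminus T^+}(\theta_v^2-s^2\log4)\le\Gamma.$$
By (8),
$$\Big(\frac{s^2}{s_-^2}-1\Big)\sum_{T^+\setminus T_{s_-}}\theta_v^2\le\Gamma,\qquad\Big(1-\frac{s^2}{s_+^2}\Big)\sum_{T_{s_+}\setminus T^+}\theta_v^2\le\Gamma .$$
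The nodes $v_k$ are distinct, and each counted index contributes more than $A^2$ to one of the last two sums. ∎

### A.3. Proof of Theorem 3.1

Given $U$, the variables $\xi_v=Z_v-\theta_v$ are independent standard normal. We first show that the threshold $\kappa$ in (4) loses little energy.

**Lemma A.4.** *Let $\gamma\in(0,1)$, and let $\mathcal M$ be a difference of two trees that has no null nodes. Then there is $\mathcal M_0\subseteq\mathcal M$ with $|\mathcal M_0|\le C_\gamma K$ and $\sum_{\mathcal M_0}\theta_v^2\ge(1-\gamma)\sum_{\mathcal M}\theta_v^2$.*

*Proof.* Group the nodes of $\mathcal M$ by the set of change-points they cover. These sets are nested or disjoint, so there are at most $2K$ groups. Each group is a chain $u_1\supset\dots\supset u_m$ of successive halves.

On $u_1$, the signal equals some constant $c$ to the left of $u_m$ and some constant $c'$ to its right. Put $\Delta=c'-c$ and $y_i=|u_i|^{1/2}\theta_{u_i}$. If $u_{i+1}$ is the right half of $u_i$, then
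$$y_i=\sum_{u_i}(x-c)=\sum_{u_{i+1}}(x-c).$$
If it is the left half, the same holds with $c'-x$ in place of $x-c$. So for $i\le m-2$ we have $y_i=y_{i+1}$ if steps $i$ and $i+1$ go in the same direction. Otherwise $y_i+y_{i+1}=\Delta|u_{i+1}|$.

Let $\Theta=\max_i|\theta_{u_i}|$. Let $i_0$ be the first index of the second kind, or $m-1$ if there is none. For $i\le i_0$ we get $|\theta_{u_i}|\le\Theta2^{-(i_0-i)/2}$. If $i_0\le m-2$, then $|\Delta||u_{i_0}|^{1/2}\le4\Theta$. Summing the recursion gives $|y_i|\le|y_{m-1}|+|\Delta||u_i|$. Hence
$$|\theta_{u_i}|\le\Theta2^{-(m-1-i)/2}+4\Theta2^{-(i-i_0)/2},\qquad i_0<i<m.$$
Keeping the indices within a distance $D=D(\gamma)$ of $i_0$ or of $m$ therefore discards energy at most $C2^{-D}\Theta^2\le\gamma\Theta^2$. ∎

**Lemma A.5.** *For fixed $s>1$, we have $\mathbf E\sum_{T_s\setminus\hat T}\theta_v^2\le CK\log J$.*

*Proof.* Put $\mathcal M=T_s\setminus\hat T$ and $\Sigma=\sum_{\mathcal M}\theta_v^2$. By (8) and the optimality of $\hat T$,
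$$\Sigma/s^2\ge|\mathcal M|\log4\ge\sum_{\mathcal M}(Z_v^2-\kappa)_+ .$$
Choose $\gamma$ with $(1-\gamma)^2>s^{-2}$, and take $\mathcal M_0$ from Lemma A.4. Since $Z_v^2\ge(1-\gamma)\theta_v^2-\xi_v^2/\gamma$, the right side is at least
$$(1-\gamma)^2\Sigma-(1+\gamma^{-1})\kappa|\mathcal M_0|-\gamma^{-1}\sum_{N(x)}(\xi_v^2-\kappa)_+ .$$
The last sum has expectation at most $CKJe^{-\kappa/4}\le CK$. Rearranging proves the claim. ∎

**Lemma A.6.** *Given $U$, the expected number of leaves of $\hat T$ inside a null node $u$ is at most $CJ^{-5/2}$.*

*Proof.* Suppose that $u\in\hat T$. Let $\mathcal A$ be the set of nodes of $\hat T$ inside $u$ with $Z_v^2>\kappa$. By minimality of $\hat T$, this set includes all leaves inside $u$, and
$$\sum_{\mathcal A}\xi_v^2>\kappa|\mathcal A|+|[\mathcal A]_u|\log4 .$$
For a fixed $\mathcal A$ of size $a$, apply Chernoff's bound with parameter $(1-1/J)/2$. Since $|[\mathcal A]_u|\le aJ$, the probability of this inequality is at most
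$$J^{a/2}\big(J^{-5a}2^{-|[\mathcal A]_u|}\big)^{1-1/J}\le(CJ^{-9/2})^a\,2^{-|[\mathcal A]_u|}.$$
By Lemma A.2(a), the expected number of leaves is at most $\sum_{a\ge1}a(CJ^{-5/2})^a$. ∎

*Proof of Theorem 3.1.* Put $\beta=\delta/6$. Call $k$ *eligible* if $\tau_k(\mu)$ is visible at level $1+\eta$ and is not $C_0$-faint. The values of $\lambda_k$ and $E_k$ for $x$ are at least half of those for $\mu$.

*Reaching $v_k$.* Take $A^2=C'\log J$ with $C'$ large. Apply Lemma A.3 with $s=1+\eta$ and $s_-=1+\eta/2$, and Lemma A.5 at level $s_-$. They show that at most $\beta K$ eligible $A$-strong indices have $v_k\notin\hat T$, in expectation. If $C_0$ is large, Lemma A.1(b) shows that at most $\beta K$ eligible indices fail to be $A$-strong, in expectation.

*Behaviour inside $v_k$.* Fix a large constant $z$. Let $S_k$ be the chain of nodes $w_k(t)\subseteq v_k$ that cover $\tau_k$ and have $t\Delta_k^2\ge z$. Call an eligible $k$ *regular* if the following hold.

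(a) $w_k(t)$ covers $\tau_k$ for all $t\ge z$.

(b) Every $w\in S_k$ has $|\theta_w|>(|w|\Delta_k^2)^{1/4}$. Moreover, $|\xi|$ is less than half of this bound at $w$ and, if $w\ne v_k$, at the sibling of $w$.

(c) $|\xi_w|\le\sqrt\kappa/2$ for all nodes $w=w_k(t)\subseteq v_k$.

(d) No null node inside $v_k$ belongs to $\hat T$.

By Lemma A.1(a), condition (a) fails with probability at most $1/z$. By the same lemma, (7) and Markov's inequality, (b) fails at length $t$ with probability at most $6(t\Delta_k^2)^{-1/4}$. These bounds sum to $O(z^{-1/4})$. Condition (c) fails with probability at most $2Je^{-\kappa/8}=2J^{-1/4}$. The null nodes inside $v_k$ lie in at most $2J$ maximal ones, so (d) fails with probability at most $CJ^{-3/2}$ by Lemma A.6. For large $z$ and $n$, the expected number of irregular eligible indices is thus at most $\beta K$.

Call $k$ *successful* if it is regular and $v_k\in\hat T$. By (d), $v_k$ then contains exactly one leaf $w$. This leaf covers $\tau_k$, and $P_w$ passes through $v_k$. Since $Z_w^2>\kappa$, condition (c) and (7) give $|w|\Delta_k^2>\kappa\ge z$. So $w\in S_k$.

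The siblings in (b) are null. Hence Step 2 follows $S_k$ to its end, and $Z$ has the sign of $\Delta_k$ throughout $S_k$. The run of $w$ therefore includes $S_k$. By (a), it includes $w_k(t)$ whenever $z_k\le t\le t_k$, where $z_k=z(1\vee\Delta_k^{-2})$.

Fix $b_0$ with $q(b_0)\le\alpha\beta/2$. For large $C_0$ we have $t_k\ge2^{b_0+1}z_k$ and $C_0\ge2^{b_0}z$. The run then has at least $b_0$ nodes. Its $b_0$ shortest nodes lie in $v_k$ and have length at most $2^{b_0}z_k$.

*Selection.* At most $K$ leaves are not null. There are at most $4KJ$ maximal null nodes, because each is maximal in $\mathcal D$ or is a half of a node in $N(x)$. Lemma A.6 and Markov's inequality give $\mathbb P\{M>(1+\beta)K\}\le\beta$.

Suppose that $M\le(1+\beta)K$ and that there are $j\ge\beta K$ successful indices. Their leaves are distinct and have $p_w\le\alpha\beta/2\le\alpha j/M$. So all of them yield reports, and $b(R)\le b_0$. Each such report is either false or isolates its change-point with the stated length. By Theorem 2.1, the expected number of false reports on this event is at most $(1+\beta)K\alpha$.

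The events $\{j<\beta K\}$ and $\{M>(1+\beta)K\}$ each cost at most $\beta K$ in expectation. Altogether the expected number of exceptions is at most $(\alpha+6\beta)K$. ∎

### A.4. Proof of Theorem 3.2

Here the grid serves only for the analysis. It is independent of the signal and of the procedure. The main step shows that no short list can contain many large coefficients from outside $T_s$.

**Lemma A.7.** *For $s\in(0,1)$ there is a constant $C_s$ with the following property. Fix $U$, integers $1\le j\le K$, and $A>0$ with $jA^2\ge C_sK\log J$. Let $X$ have a law $\pi$ that satisfies (5) for a fixed level sequence, and let $Y=X+\varepsilon$. Let $\mathcal X$ be the set of signals with these levels, $K$ change-points and $\prod_kG_k\le J^{4K}$. Put*
$$H(x)=\{v\notin T_s(x):|\theta_v(x)|>A\}.$$
*Then every list $\mathcal L(Y)$ of at most $KJ^3$ nodes satisfies*
$$\mathbb P\{X\in\mathcal X,\ |H(X)\cap\mathcal L(Y)|\ge j\}\le2J^{-K}.$$

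*Proof.* *Step 1: each node costs one bit.* By Lemma A.1(d),
$$2^{d_k}\le4G_k\ell_{k-1}\frac{n-\tau_k}{n-\tau_{k-1}} .$$
The product over $k$ telescopes. For $x\in\mathcal X$ we get $2^{|N(x)|}\le(4J^4)^Kn^{-1}\prod_{k=0}^K\ell_k$. By (5), $\pi(x)\le J^{CK}2^{-|N(x)|}$. Apply Lemma A.2(b) to the families of singletons $\{\tau_1\},\dots,\{\tau_K\}$. For every tree $S$ with $|S|\le KJ$ it gives
$$\pi\{x\in\mathcal X:N(x)\supseteq S\}\le J^{CK}2^{-|S|}.\tag{12}$$

*Step 2: revealing the visible part.* To $x\in\mathcal X$ we attach a description $D(x)=(T,\nu)$. Here $T=T_s(x)$, and $\nu$ is constant on the cells of $T$ and is defined as follows.

Let the cell $u$ contain $j_u$ of the points $\tau_1,\dots,\tau_K$. If $j_u=0$, put $\nu=x$ on $u$. Otherwise let $\bar x_u$ be the mean of $x$ on $u$. By (8), $\sum_{i\in u}(x_i-\bar x_u)^2\le2j_uJ$. Some level $c$ of $x$ occupies at least $|u|/(j_u+1)$ points of $u$, so $|u|(\bar x_u-c)^2\le4j_u^2J$. On $u$, let $\nu$ be the point of $c+|u|^{-1/2}\mathbb Z$ closest to $\bar x_u$. Then $\|\nu-\Pi_Tx\|^2\le K$, and $\nu$ has at most $2K$ jumps.

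Given $T$, there are at most $(4eJ)^K$ vectors $(j_u)$. Each of them specifies $j_u+1$ candidate levels in every cell. A cell with $j_u\ge1$ then admits at most $12j_u^2\sqrt J$ values of $\nu$, and any other cell admits one. So there are at most $J^{CK}$ possible $\nu$ for each $T$. Since $T$ has at most $K$ leaves, Lemma A.2(b) with $S=\emptyset$ gives $\sum_D2^{-|T|}\le J^{C_1K}$ for some constant $C_1$.

Discard all descriptions whose $\pi$-probability is below $2^{-|T|}J^{-(C_1+1)K}$. Their total probability is at most $J^{-K}$. Fix any other description $D=(T,\nu)$. Let $\pi_D$ be the law of $X$ given $X\in\mathcal X$ and $D(X)=D$. By (12),
$$\pi_D\{x:N(x)\supseteq S\}\le J^{CK}2^{-|S\setminus T|}\qquad\text{if }S\supseteq T,\ |S|\le KJ.\tag{13}$$

*Step 3: the signal and a posterior draw barely overlap.* Let $X\sim\pi_D$. Let $X'$ be a conditionally independent copy of $X$ given $Y$. We claim that, for $b>0$,
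$$\mathbb P\{|(N(X)\cap N(X'))\setminus T|\ge b\}\le J^{CK}e^{-b/C}.\tag{14}$$

Put
$$L_{x'}=\exp\big(\langle x'-\nu,Y-\nu\rangle-\tfrac12\|x'-\nu\|^2\big),\qquad\Lambda=\sum_{x'}\pi_D(x')L_{x'} .$$
The posterior probability of $x'$ is $\pi_D(x')L_{x'}/\Lambda$. Since $\Lambda$ is the density of $Y$ with respect to $\mathcal N(\nu,I_n)$, we have $\mathbb P\{\Lambda\le e^{-z}\}\le e^{-z}$ for all $z$.

Condition on $X=x$. There are at most $J^K$ trees $S$ with $T\subseteq S\subseteq N(x)$, since $S$ is determined by how many of its nodes contain each $\tau_k$. For each such $S$, and each set of at most $4K$ of its cell endpoints, consider the space $V$ of vectors that jump only at those endpoints. There are at most $J^{CK}$ such spaces in total, each of dimension at most $4K+1$. Let $P_V$ be the orthogonal projection onto $V$, and put $\chi=\max_V\|P_V\varepsilon\|^2$. Chernoff's bound gives
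$$\mathbb P\{\chi>y\}\le J^{CK}e^{-y/4}.$$

Let $x'$ be in the support of $\pi_D$, and put $S=N(x)\cap N(x')$. Write $x'-\nu=g+g'$, with orthogonal parts $g=\Pi_Sx'-\nu$ and $g'=x'-\Pi_Sx'$. The vector $g'$ is a combination of the $\psi_v$ with $v\notin N(x)$. Hence $\langle g',Y-\nu\rangle=\langle g',\varepsilon\rangle$.

The vector $g$ is constant on the cells of $S$ and has at most $4K$ jumps. So it lies in one of the spaces $V$ attached to $S$. With $\gamma=1-s^2$,
$$\begin{aligned}\langle g,Y-\nu\rangle-\tfrac12\|g\|^2&\le\tfrac12\|P_V(Y-\nu)\|^2\le\tfrac{1+\gamma}2\|\Pi_Sx-\nu\|^2+\chi/\gamma\\&\le K+(1-\gamma^2)|S\setminus T|\log2+\chi/\gamma .\end{aligned}$$
The last step uses (8) and the identity $\|\Pi_Sx-\nu\|^2=\|\Pi_Tx-\nu\|^2+\sum_{S\setminus T}\theta_v(x)^2$.

It follows that the posterior probability of $\{x':|S\setminus T|\ge b\}$ is at most $e^{K+\chi/\gamma}\,\Xi/\Lambda$, where
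$$\Xi=\sum_{x':\,|S\setminus T|\ge b}\pi_D(x')\,2^{(1-\gamma^2)|S\setminus T|}\exp\big(\langle g',\varepsilon\rangle-\tfrac12\|g'\|^2\big).$$
Each exponential has mean one. Grouping the terms by $S$ and using (13) gives $\mathbf E[\Xi\mid X=x]\le J^{CK}2^{-\gamma^2b}$.

Take $z=\gamma^2b(\log2)/4$, and treat the events $\{\Lambda\le e^{-z}\}$ and $\{\chi>\gamma z\}$ separately. The left side of (14) is then at most
$$e^{-z}+J^{CK}e^{-\gamma z/4}+e^{K+2z}J^{CK}e^{-4z}.$$
This proves (14).

*Step 4: a good list would force a large overlap.* Let $p(Y)$ be the posterior probability that $|H(X)\cap\mathcal L(Y)|\ge j$, and put $p=\mathbf Ep(Y)$. The list has at most $(eJ^3)^K$ subsets of size $j$. One of them lies in $H(X)$ with posterior probability at least $p(Y)(eJ^3)^{-K}$. Conditional independence and Jensen's inequality give
$$\mathbb P\{|H(X)\cap H(X')|\ge j\}\ge p^2(eJ^3)^{-2K}.$$
On this event, (8) forces $|(N(X)\cap N(X'))\setminus T|\ge jA^2/2$. By (14), $p^2\le J^{CK}e^{-jA^2/C}$. Hence $p\le J^{-K}$ if $C_s$ is large. Average over $D$ and add the probability of the discarded descriptions. ∎

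*Proof of Theorem 3.2.* For (i), let $X$ be uniform on $\mathcal U(\mu)$. We check that this law is diffuse.

There are at least $\prod_k(\ell_k(\mu)/J)$ integer vectors $(a_0,\dots,a_K)$ with $0\le a_k\le\ell_k(\mu)/J$. Their sums take at most $n$ values, so at least a proportion $1/n$ of them share the same sum. Subtracting one of these from all of them gives distinct perturbations of the lengths that stay in $\mathcal U(\mu)$. Hence $|\mathcal U(\mu)|\ge n^{-1}\prod_k(\ell_k(\mu)/J)$, which implies (5).

For (ii), condition on the mixture component, so that (5) holds. Below, "hidden" means hidden at level $1-\eta$. The words hidden and faint, and their proportions $h$ and $f$, refer to $\mu$ in case (i) and to $X$ in case (ii). Signals with $K=0$ contribute nothing to the claimed bound. We also condition on any auxiliary randomness of $\varphi$.

Put $\beta=\delta/5$ and $A^2=C'\log J$ with $C'$ large. Define $H$ with $s=1-\eta/2$. Apply Lemma A.3 with $s_+=1-\eta/2$, and Lemma A.1(b) with $C_0$ large. They show that the expected proportion of indices that are hidden, are not $C_0$-faint, and have $v_k\notin H(X)$ is at most $2\beta$.

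For each $K\ge1$ define a list $\mathcal L_K(Y)$. If $R>KJ$, it is empty. Otherwise it consists of all nodes $v$ within distance $8|v|$ of an endpoint of a reported interval. It has at most $36KJ^2\le KJ^3$ members. An interval that isolates $\tau_k$ has an endpoint within distance $\lambda_k<8t_k$ of $\tau_k$. So if $R\le KJ$, the list contains $v_k$ for every isolated $\tau_k$ with $\lambda_k\ge8$.

Apply Lemma A.7 with $j=\lceil\beta K\rceil$, sum over $K$, and use Lemma A.1(c). Outside an event of probability $O(1/J)$, we obtain $|H(X)\cap\mathcal L_K(Y)|<\beta K$ for $K=K(X)$.

Consequently, the expected proportion of change-points that are hidden, not faint and isolated, on the event $\{R\le KJ\}$, is at most $3\beta+O(1/J)$. On $\{R>KJ\}$ the proportion of false discoveries is at least $1-1/J\ge h-1/J$, since at most $K$ disjoint intervals can cover a change-point. Together these give
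$$\mathbf E\,\mathcal R(\varphi,X)\ge\mathbf E[h-f]-3\beta-O(1/J).$$
This proves (ii). It also proves (i), because the maximum over $\mathcal U(\mu)$ is at least the average. ∎

### A.5. Proofs for Section 5

Let $r$ maximize $F_s$. Let $\nu$ attain $B(r)$, with value $\nu_k$ on $W_k$. For $\beta\in(0,1)$,
$$\begin{aligned}B(r)&\ge\sum_{k:\,r_k\ge1}\Big[\beta(r_k\wedge\ell_{k-1})(c_{k-1}-\nu_k)^2+(1-\beta)(r_k\wedge\ell_k)(c_k-\nu_k)^2\Big]\\&\ge\sum_{k:\,r_k\ge1}\Delta_k^2\Big[\frac1{\beta(r_k\wedge\ell_{k-1})}+\frac1{(1-\beta)(r_k\wedge\ell_k)}\Big]^{-1}.\end{aligned}\tag{15}$$
Taking $\beta=\frac12$ gives
$$\sum_{k\text{ hidden}}E_k\le\sum_k\Delta_k^2(r_k\wedge\lambda_k)\le4B(r).\tag{16}$$

The radii $r_k^\circ=\lfloor(r_k\wedge\lambda_k)/J\rfloor$ are admissible and have disjoint windows. Hence $B(r^\circ)=\sum_k\Delta_k^2r^\circ_k/2\le2B(r)/J\le CK$. For hidden $k$, put $y_k=(r_k\wedge\ell_{k-1})/\lambda_k\ge1$. From $F_s(r)\ge F_s(r^\circ)$ and $1+r_k^\circ\ge(1+r_k\wedge\lambda_k)/J$ we get
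$$B(r)\le2s^2\sum_{k\text{ hidden}}\log y_k+CK\log J.\tag{17}$$
By (6), a sequence is discoverable as soon as $\sum_{k\text{ hidden}}E_k\le CK\log J$ for some fixed $s>1$.

*Proof of Proposition 5.1.* Choose $s>1$ and $\beta>0$ with $2s^2/(2+\zeta)\le1-3\beta$. Let $k$ be hidden.

If $y_k\ge\beta^{-2}$, the $k$-th term in the last sum of (15) is at least $(1-2\beta)E_k$. In this case $y_k\le\ell_{k-1}/\ell_k$, so $2s^2\log y_k\le(1-3\beta)E_k$. If $y_k<\beta^{-2}$, the term is at least $\beta(1-\beta)E_k$, and $\log y_k\le C$.

Comparing (15) with (17) gives $\sum_{k\text{ hidden}}E_k\le CK\log J$. ∎

*Proof of Proposition 5.2.* Suppose that $\tau_k$ opens a burst of energy $\mathcal E$, and that $r_k\wedge\ell_{k-1}\ge2m\ell/\beta$. Then $W_k$ contains the burst, together with a stretch of zeros before it that is at least $1/\beta$ times as long. By the Cauchy–Schwarz inequality, these points contribute at least $(1-\beta)\mathcal E$ to $B(r)$. The points used for different bursts are disjoint.

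For the first claim, choose $s>1$ and $\beta>0$ with $2s^2/(2+\zeta)\le(1-\beta)^2$. In (17), $y_k\le2$ unless $\tau_k$ opens a burst. Openings with $y_k<2m/\beta$ contribute at most $CK$ in total. For each other opening,
$$2s^2\log y_k\le2s^2\log(2L/\ell)\le(1-\beta)^2\mathcal E+C .$$
Hence $B(r)\le(1-\beta)B(r)+CK\log J$, and (16) proves the claim.

For the second claim, choose $s<1$ with $2s^2\ge2-\zeta/4$. The $E_k$ of a burst sum to at most $4\mathcal E$, so (6) implies $m\log J=o(\log(L/\ell))$. In particular, $L\ge2m\ell J$ eventually.

Call a burst *blurred* if its opening change-point has $r_k\ge2m\ell J$. All its change-points are then hidden, by admissibility. By the first paragraph with $\beta=1/J$, it contributes at least $\mathcal E-C$ to $B(r)$.

Compare $r$ with the admissible radii $r'_1=\dots=r'_K=\lfloor L/2\rfloor$, for which $B(r')\le\|\mu\|^2$. This gives
$$0\ge F_s(r')-F_s(r)\ge\sum_{\text{bursts not blurred}}\Big(2s^2\log\frac L{4m\ell J}-\mathcal E\Big)-CK .$$
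Each term is eventually at least $(\zeta/2)\log(L/\ell)$, which is of larger order than $m$. So the bursts that are not blurred hold $o(K)$ change-points. ∎

*Proof of Proposition 5.3.* Consider the indices $k$ of one parity. To *erase* $\tau_k$, overwrite the shorter adjacent segment with the level of the other one. This adds to $\mu$ a vector $g_k$ with $\|g_k\|^2=E_k$, and these vectors have disjoint supports. Any interval that isolates $\tau_k$ in $\mu$ becomes a false discovery once $\tau_k$ is erased.

Erase each of these change-points independently with probability $p=K^{-3/4}$, and let $\mathbb Q$ be the resulting law of $Y$. Its density with respect to $\mathbb P_\mu$ is $\prod_k(1-p+pL_k)$, where $L_k=\exp(\langle g_k,Y-\mu\rangle-E_k/2)$. The second moment of this density is at most
$$\exp\Big(p^2\sum_ke^{E_k}\Big)\le\exp(K^{-\zeta}).$$
So the total variation distance between $\mathbb Q$ and $\mathbb P_\mu$ tends to zero.

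Under $\mathbb P_\mu$, all but an expected $o(K)$ indices have $L_k\ge K^{-1/4+\zeta/4}$. Given $Y$, the erasures are independent, and each such index is erased with probability at least $K^{-1+\zeta/4}/2$.

Fix $\delta>0$. Let $\Omega$ be the event that the reported intervals isolate, in $\mu$, at least $\delta K$ such change-points. On $\Omega$, a false discovery occurs with conditional probability $1-o(1)$. Hence $\mathbb Q(\Omega)\le\alpha+o(1)$, and so $\mathbb P_\mu(\Omega)\le\alpha+o(1)$.

Adding the two parities, the expected number of isolated change-points is at most $(\alpha+2\delta+o(1))K$. Let $\delta\to0$. ∎
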